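# A short proof that Witt equivalence matches Abhyankar valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gładki and Marshall proved that a Witt equivalence between function fields over global fields matches their Abhyankar valuations, apart from those with finite residue field of characteristic 2. We give a short proof of the full theorem, in all characteristics. It quotes no result on quadratic forms or rigid elements, and uses only textbook facts about valuations. It also gives a formula for the matching valuation ring.

## 1. Introduction

### Notation

Valuations are Krull valuations, taken up to equivalence. For a valuation $v$ on a field $K$, write $A_v, M_v, U_v, \Gamma_v, K_v$ for its ring, maximal ideal, unit group, value group and residue field. Put
$$T_v=(1+M_v)K^{*2},\qquad H_v=U_vK^{*2}.$$
There are canonical isomorphisms $K^*/H_v\cong\Gamma_v/2\Gamma_v$ and $H_v/T_v\cong K_v^*/K_v^{*2}$.

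For a subgroup $T\subseteq K^*$, the hyperfield $K/_mT$ is the set $K^*/T\cup\{0\}$ with the induced multiplication and negation. Its addition is multivalued: the sum of two classes is the set of classes of sums of their representatives. The *quadratic hyperfield* $Q(K)$ is $K/_mK^{*2}$ with the sum of nonzero classes $a,b$ enlarged to contain $a$ and $b$, and to be everything if $a=-b$.

A *Witt equivalence* is a hyperfield isomorphism $\alpha:Q(K)\to Q(L)$. For a subgroup $T\supseteq K^{*2}$, write $\alpha T$ for the preimage in $L^*$ of $\alpha(T/K^{*2})$.

Let $d(K)$ be the transcendence degree of $K$ over its prime field, plus one in characteristic $0$. The "nominal transcendence degree" of [GM] is $d(K)-1$. Function fields over global fields are exactly the infinite finitely generated fields. A valuation $v$ on such a field $K$ is *Abhyankar* if
$$d(K)=\operatorname{rk}\Gamma_v+d(K_v),$$
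where $\operatorname{rk}$ is the rational rank. This agrees with the definition relative to a global base field, since a valuation on a global field is either trivial or discrete with finite residue field. Call $v$ *admissible* if it is Abhyankar and $K_v$ is not finite of characteristic $2$.

**Theorem** (Gładki–Marshall [GM, Theorem 7.5]). *Let $K,L$ be function fields over global fields and let $\alpha:Q(K)\to Q(L)$ be an isomorphism.*

1. *$d(K)=d(L)$.*
2. *For each admissible $v$ on $K$ there is a unique Abhyankar valuation $w$ on $L$ with $\alpha T_v=T_w$. It is admissible, $\operatorname{rk}\Gamma_w=\operatorname{rk}\Gamma_v$, and $d(L_w)=d(K_v)$.*
3. *$\alpha H_v=H_w$, except possibly when $K_v=\mathbb F_q$ with $q\equiv1\pmod 4$.*
4. *For nontrivial $v,w$, the map $\alpha$ induces an isomorphism $K/_mT_v\to L/_mT_w$. If $\alpha H_v=H_w$, it also induces isomorphisms $Q(K_v)\to Q(L_w)$ and $\Gamma_v/2\Gamma_v\to\Gamma_w/2\Gamma_w$. These commute with the canonical maps $Q(K)\to K/_mT_v\leftarrow Q(K_v)$ and $K^*/K^{*2}\to\Gamma_v/2\Gamma_v$ and their analogues for $L$.*
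5. *If $v,v'$ correspond to $w,w'$, then $A_v\subseteq A_{v'}$ if and only if $A_w\subseteq A_{w'}$.*

### Previous work

The case of global fields goes back to Perlis, Szymiczek, Conner and Litherland [PSCL] and to Szymiczek [S]. The only proof of the general theorem known to me is that of [GM], whose method is reused in [GM2]. It quotes two results:

- the theorem of Arason, Elman and Jacob [AEJ, Theorem 2.16] that constructs valuations from rigid elements, applied once in $L$ and again in $K$;
- Berman's theorem that the basic elements form a group.

It also needs a lemma on incomparable Krull valuations, an inductive proof that function fields over global fields have no rigid elements, and a case-by-case computation of basic parts.

### What is new

The contribution is a simpler proof. Everything is expressed through the elements $x$ for which $x$, $1-x$ and $1-1/x$ are all nonsquares. The simplifications are these.

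- **Residue fields.** One use of weak approximation writes every nonzero element of an infinite finitely generated field as a product of two such elements (Lemma 3). This replaces Berman's theorem and the induction on rigid elements.
- **Existence.** No second valuation is constructed on $K$. The equality $\alpha T_v=T_w$ comes from factoring a principal unit (Proposition 5), or from counting when $K_v=\mathbb F_q$ with $q\equiv 1 \pmod 4$.
- **Uniqueness and coarsenings.** Both follow from an explicit formula (Lemma 6), which replaces the study of incomparable valuations:
$$A_w=\mathbb Z\Big[\tfrac1{1-y}\;:\;y\in L^*\setminus\alpha T_v\Big]\subseteq L.$$
- **The construction of the valuation.** This is proved in full, in about a page, from a single identity (Proposition 4).

Proposition 4 is the case of [AEJ, Theorem 2.16] that we need. Its ring, its criterion and its index-two enlargement come from [AEJ], which builds on Jacob [J] and Ware [W]; see also the accounts in [E], [EP] and [GKS]. There I claim only the streamlined argument. The use of Abhyankar's inequality to show that $w$ is Abhyankar follows [GM].

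### Textbook facts used

**(F1)** For any valuation $v$ on any field $F$, we have $d(F)\ge\operatorname{rk}\Gamma_v+d(F_v)$. If $F$ is finitely generated and equality holds, then the group $\Gamma_v$ and the field $F_v$ are finitely generated. This is Abhyankar's inequality [EP, Theorem 3.4.3], applied over the prime field.

**(F2)** An infinite finitely generated field $F$ has infinitely many valuations with value group $\mathbb Z$ and finitely generated residue field of dimension $d(F)-1$. Indeed, $F$ is finite over $\mathbb Q$ or over some $F_0(t)$, and one extends the valuations given by primes or by irreducible polynomials. By weak approximation, the values of an element of $F^*$ at finitely many of these valuations can be prescribed arbitrarily.

**(F3)** A torsion-free abelian group $\Gamma$ satisfies $\operatorname{rk}\Gamma\ge\dim_{\mathbb F_2}\Gamma/2\Gamma$, since a nontrivial integral relation can be divided by $2$ until some coefficient is odd. Equality holds if $\Gamma$ is finitely generated.

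## 2. Scalene elements

In this section $K$ and $L$ are arbitrary fields. Let $T$ be a subgroup with $K^{*2}\subseteq T\subseteq K^*$.

Call $x\in K\setminus\{0,1\}$ **$T$-scalene** if none of $x$, $1-x$, $1-1/x$ lies in $T$. In that case $1/x$ is also $T$-scalene. "Scalene" alone means $K^{*2}$-scalene. Put
$$\Sigma(T)=\{(xT,(1-x)T): x\text{ is $T$-scalene}\}.$$
Let $B(T)$ be the group generated by $T$, $-1$ and all $T$-scalene elements.

Call a pair $(a,b)$ in $K^*/T$ *degenerate* if $a=1$, $b=1$ or $a=-b$. Since $1-1/x=-(1-x)/x$, an element $x\ne0,1$ is $T$-scalene exactly when $(xT,(1-x)T)$ is not degenerate.

**Lemma 1.** *Consider either $Q(K)$, with $T=K^{*2}$, or $K/_mT$, with $T=T_v$ for a nontrivial valuation $v$. For nonzero classes $a,b$,*
$$1\in a+b\iff (a,b)\text{ is degenerate or lies in }\Sigma(T).$$
*Hence the isomorphisms between such hyperfields are exactly the isomorphisms of their multiplicative groups that preserve $-1$ and match the sets $\Sigma$.*

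*Proof.* For nondegenerate pairs the equivalence holds by definition, as it does for degenerate pairs in $Q(K)$. In $K/_mT_v$, each nonzero class $b$ has representatives $y,z$ with $v(y)>0>v(z)$. The equations $1=(1-y)+y=(1-z)+z$ give $1\in 1+b$ and $1\in(-b)+b$, which covers the degenerate pairs.

The relation $1\in a+b$ and the element $-1$ determine the addition. Indeed, $a+0=\{a\}$; $0\in a+b$ if and only if $a=-b$; and for $c\neq0$, $c\in a+b$ if and only if $1\in a/c+b/c$. ∎

**Lemma 2.** *Let $\alpha:Q(K)\to Q(L)$ be an isomorphism and let $v,w$ be valuations on $K,L$.*

(a) *The isomorphism $K^*/T\to L^*/\alpha T$ carries $\Sigma(T)$ onto $\Sigma(\alpha T)$. In particular $\alpha B(T)=B(\alpha T)$.*

(b) *The $T_v$-scalene elements are exactly the units with scalene residue. Hence $B(T_v)\subseteq H_v$, and $H_v/T_v\cong K_v^*/K_v^{*2}$ identifies $\Sigma(T_v)$ with $\Sigma(K_v^{*2})$.*

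(c) *Suppose $\alpha T_v=T_w$. If $v,w$ are nontrivial, $\alpha$ induces $K/_mT_v\cong L/_mT_w$. If $\alpha H_v=H_w$, it induces $Q(K_v)\cong Q(L_w)$ and $\Gamma_v/2\Gamma_v\cong\Gamma_w/2\Gamma_w$. These isomorphisms commute with the canonical maps.*

*Proof.* (a) The set $\Sigma(T)$ is the image of $\Sigma(K^{*2})$ modulo $T$, with the degenerate pairs deleted. Apply Lemma 1.

(b) If $v(x)>0$ then $1-x\in T_v$. If $v(x)<0$ then $1-1/x\in T_v$. If $x$ has residue $1$ then $x\in T_v$. In the remaining case $x$, $1-x$ and $1-1/x$ are units, and a unit lies in $T_v$ exactly when its residue is a square.

(c) Take the maps induced by $\alpha$ on $K^*/T_v$, $H_v/T_v$ and $K^*/H_v$. They commute with the canonical maps by construction. The first two are hyperfield isomorphisms by (a), (b) and Lemma 1. ∎

Call a field $F$ **rich** if it has a scalene element and $B(F^{*2})=F^*$.

**Lemma 3.**

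(a) *In an infinite finitely generated field $F$, every nonzero element is a product of two scalene elements. In particular $F$ is rich.*

(b) *If $q\equiv3\pmod4$, then $\mathbb F_q$ is rich.*

(c) *If $q\equiv1\pmod4$, then $\mathbb F_q$ has no scalene element.*

*Proof.* (a) Suppose $p(x)=1$ and $p'(x)=-1$ for valuations $p,p'$ with value group $\mathbb Z$. Then $p(x)$, $p'(1-x)$ and $p(1-1/x)$ are odd, so $x$ is scalene. Given $a\in F^*$, use (F2) to choose four valuations and an element $x$ with
$$p_1(x)=1,\quad p_2(x)=-1,\quad p_3(a/x)=1,\quad p_4(a/x)=-1.$$
Then $x$ and $a/x$ are scalene.

(b) Here $\mathbb F_q^*=\pm\mathbb F_q^{*2}$. Every element of a finite field is a sum of two squares, so write $-1=s^2+t^2$. Then $st\ne0$, as $-1$ is a nonsquare. The element $x=-s^2$ is scalene, because $1-x=-t^2$ and $1-1/x=-t^2/s^2$.

(c) The product $x(1-x)(1-1/x)=-(1-x)^2$ is a square, whereas a product of three nonsquares of $\mathbb F_q$ is not. ∎

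## 3. Constructing a valuation

**Proposition 4.** *Let $L$ be a field and $S$ a subgroup with $L^{*2}\subseteq S\subseteq L^*$. There are a valuation $w$ on $L$ and a subgroup $H\supseteq B(S)$ of $L^*$ such that*
$$T_w\subseteq S,\qquad H_w\subseteq H,\qquad (H:B(S))\le2.$$
*If an $S$-scalene element exists, one can take $H=B(S)$.*

*Proof.* For now let $H$ be any subgroup of $L^*$ containing $B(S)$. Put
$$P=\{x\in L^*\setminus H: 1-x\in S\},\qquad PP=\{xy:x,y\in P\}.$$
The elements of $P$ are the ones outside $H$ that should have positive value.

An element $x\in L^*\setminus H$ is not $S$-scalene, so $1-x$ or $1-1/x$ lies in $S$. They do not both lie in $S$, because their quotient is $-x$. Thus
$$\text{for }x\in L^*\setminus H,\text{ exactly one of }x,\,1/x\text{ lies in }P,\text{ and }1-x\in S\cup(-x)S.\tag{1}$$

For $x\in P$ put $x'=x/(x-1)$. Then $x'\in(-x)S$ and $1-x'=1/(1-x)\in S$, so $x'\in P$. The proof rests on the identity
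$$1-ax=(1-x)\bigl(1-(1-a)x'\bigr)\qquad(a\in L,\ x\in P).\tag{2}$$

Call a pair $(x,y)$ of elements of $P$ *bad* if $1-xy\notin S$. For any $x,y\in P$ we have $(1-y)x'\in(-x)S$, so (1) and (2) give $1-xy\in S\cup xS$. By symmetry $1-xy\in S\cup yS$. Therefore
$$\text{if }(x,y)\text{ is bad, then }xS=(1-xy)S=yS.\tag{3}$$
Since $S$ contains the squares, the product of a bad pair lies in $S$. In other words,
$$z\in PP\setminus S\ \Longrightarrow\ 1-z\in S.\tag{4}$$

**Step 1. If there is no bad pair, then**
$$A=\{a\in L: 1-ax\in S\text{ for all }x\in P\}$$
**is the ring of a valuation $w$ with $T_w\subseteq S$ and $H_w\subseteq H$.**

Clearly $0,1\in A$ and $P\subseteq A$, while $1/x\notin A$ for $x\in P$. So $A\setminus H=P\cup\{0\}$ by (1). An element $a\in H$ lies in $A$ exactly when $aP\subseteq P$.

(i) *If $a\in A$, then $1-a\in A$.* Apply (2) with $1-a$ in place of $a$.

(ii) *$A$ is closed under multiplication.* If $a\in A\cap H$, then $aP\subseteq P$, so $aA\subseteq A$. It remains to multiply two elements $a,x\in P$. By (i), both $1-a$ and $1-x$ lie in $A\cap H$, and $x'\in A$. By the case just treated and (i), the right side of (2) lies in $A$. So $1-ax\in A$, and $ax\in A$ by (i).

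(iii) *If $a\in L\setminus A$, then $1/a\in P\cup PP\subseteq A$.* For $a\notin H$ this follows from (1). For $a\in H$, choose $x\in P$ with $ax\notin P$. Then $1/a=x\cdot(ax)^{-1}\in PP$ by (1).

By (iii), $-1\in A$. Given nonzero $a,b\in A$, we may assume $b/a\in A$ by (iii). Then $a+b=a\bigl(1-(-b/a)\bigr)\in A$. So $A$ is a valuation ring of $L$.

By (iii), its maximal ideal $M$ lies in $\{0\}\cup P\cup PP$. As there is no bad pair, $1+M=1-M\subseteq S$. No element of $P$ is a unit of $A$, so all units lie in $H$.

**Step 2. If some $u\in H\setminus S$ satisfies $u,1/u\notin PP$, then there is no bad pair.**

Let $x\in P$. Neither $1/(ux)$ nor $u/x$ lies in $P$, since their products with $x$ are $1/u$ and $u$. By (1), $ux$ and $x/u$ lie in $P$. So if $(x,y)$ were bad, $(ux,y/u)$ would be bad too. Then (3) would give $xS=(1-xy)S=uxS$, contradicting $u\notin S$.

**Step 3. The choice of $H$.**

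Start with $H=B(S)$. If $u$ is $S$-scalene, then $u\in H\setminus S$, and $u,1/u\notin PP$ by (4). Steps 2 and 1 then prove the last assertion of the proposition.

In general, Step 1 finishes the proof unless there is a bad pair $(u,y)$. In that case pass to $\hat H=H\cup uH$, whose associated set is $\hat P=P\setminus\hat H$. By Steps 2 and 1 for $\hat H$, it suffices to show that $u,1/u\notin\hat P\hat P$.

By (1) we have $1-1/u\notin S$, so $1/u\notin PP$ by (4). Suppose $u=xz$ with $x,z\in\hat P$. By (3), $y\in uS$, so $zy\notin\hat H$. Hence $zy\in P$ by (4). The pair $(x,zy)$ has product $uy$, so it is bad. Now (3) gives $xS=(1-uy)S=uS$, contradicting $x\notin\hat H$. ∎

## 4. Transporting and recovering a valuation

**Proposition 5.** *Let $K,L$ be any fields and $\alpha:Q(K)\to Q(L)$ an isomorphism. Let $v$ be a valuation on $K$ with $\Gamma_v$ finitely generated and $K_v$ rich. Then there is a valuation $w$ on $L$ with $\alpha T_v=T_w$ and $\alpha H_v=H_w$. Moreover, $Q(L_w)\cong Q(K_v)$ and $\operatorname{rk}\Gamma_w\ge\operatorname{rk}\Gamma_v$.*

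*Proof.* Put $S=\alpha T_v$. By Lemma 2(a),(b) and richness, an $S$-scalene element exists and $B(S)=\alpha H_v$. Proposition 4 gives $w$ with $T_w\subseteq S$ and $H_w\subseteq\alpha H_v$.

Put $T'=\alpha^{-1}T_w\subseteq T_v$. By Lemma 2,
$$B(T')=\alpha^{-1}B(T_w)\subseteq\alpha^{-1}H_w\subseteq H_v.$$
We show that $1-m\in T'$ for every nonzero $m\in M_v$.

Suppose first that $v(m)\notin2\Gamma_v$. Then $m\notin H_v$, so $m$ is not $T'$-scalene. Neither $m$ nor $1-1/m$ lies in $T'$, since their values $\pm v(m)$ are not in $2\Gamma_v$. Hence $1-m\in T'$.

Otherwise, as $\Gamma_v$ is finitely generated, we can write $v(m)=2^k\gamma$ with $k\ge1$ and $\gamma\notin2\Gamma_v$. Then $0<\gamma<v(m)$. Choose $x$ with $v(x)=\gamma$. The element $y=(m-x)/(1-x)$ also has value $\gamma$, so by the first case
$$1-m=(1-x)(1-y)\in T'.$$

Thus $T'=T_v$, that is, $T_w=S$. It follows that $\alpha H_v=B(T_w)\subseteq H_w$, and so $\alpha H_v=H_w$. The last assertions follow from Lemma 2(c) and (F3). ∎

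**Lemma 6.** *Let $v$ be a valuation on a field $K$ whose residue field is finitely generated and not finite of characteristic $2$. Then $A_v$ is generated as a ring by*
$$X_v=\{1/(1-y): y\in K^*\setminus T_v\}.$$
*Consequently, for every valuation $v'$ on $K$,*
$$A_v\subseteq A_{v'}\iff T_{v'}\subseteq T_v.$$

*Proof.* If $y\notin T_v$, then $1-y\notin M_v$. So $X_v\subseteq A_v$, and this holds for any valuation.

The set $X=\{1/(1-y):y\in K_v^*\setminus K_v^{*2}\}$ is nonempty and generates $K_v$ as a ring. For infinite $K_v$ this follows from Lemma 3(a), since $X$ contains every scalene element. For $K_v=\mathbb F_q$ with $q$ odd, the set $X\cup\{0\}$ has $(q+1)/2$ elements, so it lies in no proper additive subgroup.

Now $X_v$ contains the full preimage of $X$ in $A_v$. The ring it generates therefore contains $M_v$ (take differences) and maps onto $K_v$. So that ring is $A_v$.

If $T_{v'}\subseteq T_v$, then $X_v\subseteq X_{v'}\subseteq A_{v'}$, and hence $A_v\subseteq A_{v'}$. Conversely, $A_v\subseteq A_{v'}$ gives $M_{v'}\subseteq M_v$, and hence $T_{v'}\subseteq T_v$. ∎

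## 5. Proof of the Theorem

**Part (1).** By symmetry it suffices to prove the following.

> $(*)$ If $F$ is finitely generated, $E$ is any field, and $Q(F)\cong Q(E)$, then $d(E)\ge d(F)$.

We use induction on $d(F)$. The case $d(F)=0$ is trivial. If $d(F)=1$, then $F$ has at least four square classes by (F2), and so does $E$. An algebraic extension of a finite field has at most two, so $d(E)\ge1$.

If $d(F)\ge2$, take a valuation $v$ on $F$ as in (F2). Its residue field is rich by Lemma 3(a). Let $w$ be the valuation on $E$ given by Proposition 5. By (F1) and induction,
$$d(E)\ge\operatorname{rk}\Gamma_w+d(E_w)\ge1+d(F_v)=d(F).$$

From now on write $d=d(K)=d(L)$.

**Existence in (2), and part (3).** Let $v$ be admissible. By (F1), $\Gamma_v$ and $K_v$ are finitely generated. By Lemma 3 there are two cases.

*Case 1: $K_v$ is rich.* Proposition 5 gives $w$ with $\alpha T_v=T_w$, $\alpha H_v=H_w$, $\operatorname{rk}\Gamma_w\ge\operatorname{rk}\Gamma_v$ and $Q(L_w)\cong Q(K_v)$. By $(*)$, $d(L_w)\ge d(K_v)$. Hence
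$$d\ge\operatorname{rk}\Gamma_w+d(L_w)\ge\operatorname{rk}\Gamma_v+d(K_v)=d.$$
So $w$ is Abhyankar, $\operatorname{rk}\Gamma_w=\operatorname{rk}\Gamma_v$ and $d(L_w)=d(K_v)$. Like $K_v$, the field $L_w$ contains a nonsquare, so it is not finite of characteristic $2$.

*Case 2: $K_v=\mathbb F_q$ with $q\equiv1\pmod4$.* Here $\Gamma_v\cong\mathbb Z^d$, so $S=\alpha T_v$ has index $2^{d+1}$ in $L^*$. Since $-1\in T_v$, Lemmas 2 and 3(c) give $B(S)=S$. Proposition 4 gives $w$ with $T_w\subseteq S$ and $|\Gamma_w/2\Gamma_w|\ge2^d$.

By (F3) and (F1), $w$ is Abhyankar, $\Gamma_w\cong\mathbb Z^d$, and $L_w$ is finite. Therefore
$$2^{d+1}=(L^*:S)\le(L^*:T_w)=2^d\,|L_w^*/L_w^{*2}|\le2^{d+1}.$$
So $T_w=S$, and $L_w$ has odd order.

Case 2 is exactly the exception allowed in (3), so (3) is proved as well.

**Uniqueness in (2).** Let $w'$ be an Abhyankar valuation on $L$ with $T_{w'}=T_w$. Lemma 6 for $w$ gives $A_w\subseteq A_{w'}$. If $L_{w'}$ is infinite, Lemma 6 for $w'$ gives the reverse inclusion. If $L_{w'}$ is finite, its valuation ring $A_w/M_{w'}$ is the whole field, so again $A_w=A_{w'}$.

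**Part (4)** is Lemma 2(c).

**Part (5).** By Lemma 6,
$$A_v\subseteq A_{v'}\iff T_{v'}\subseteq T_v\iff T_{w'}\subseteq T_w\iff A_w\subseteq A_{w'}.$$
This completes the proof. ∎

Applying the Theorem to $\alpha^{-1}$ shows that $v\mapsto w$ is a bijection between the admissible valuations of $K$ and those of $L$. Lemma 6 for $w$ is the formula for $A_w$ stated in the introduction.
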